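\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\def\BF{{\mathbb{F}}}
\def\BK{{\mathbb{K}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal{A}}}
\def\oA{{\mathring{\mathcal{A}}}}
\def\CB{{\mathcal{B}}}
\def\CD{{\mathcal{D}}}
\def\CO{{\mathcal{O}}}
\def\bk{{\mathbf{k}}}
\def\bl{{\mathbf{l}}}
\def\bs{{\mathbf{s}}}
\def\bde{{\boldsymbol{\delta}}}
\def\vs{{\boldsymbol{\varsigma}}}
\def\oq{{\overline{q}}}
\def\fgl{{\mathfrak{gl}}}

\begin{document}

\title{Quantum toroidal and shuffle algebras at special parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 3$ and over any field, we prove that the map from quantum toroidal $\fgl_n$ to the shuffle algebra of the cyclic quiver is an isomorphism if and only if none of $q$, $\oq$, $q^n\oq$ is a root of unity. For all other parameters we give a basis of its image. We also prove a shuffle realization of the integral form, in terms of divisibility by $q$--factorials.
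\end{abstract}

\maketitle

\section{Introduction}

\noindent The quantum toroidal algebra of $\fgl_n$ depends on two parameters $q$ and $\oq$. Its positive half $U^+$ maps to the Feigin--Odesskii shuffle algebra $\CA$ of the cyclic quiver (\cite{E, FO}), which consists of symmetric Laurent polynomials subject to wheel conditions:
$$
\Upsilon : U^+ \longrightarrow \CA
$$
Negu\c{t} proved in \cite{Tor} that $\Upsilon$ is an isomorphism when $q$ and $\oq$ are indeterminates. The negative half is the opposite algebra, and the map between the doubles is the identity on the Cartan part, so we only discuss positive halves. Our first result is the exact range of validity of this theorem. We assume $n \geq 3$ throughout.

\begin{theorem}
\label{thm:range}
Let $\BK$ be any field, and let $q,\oq \in \BK^\times$ with $q^2 \neq 1$. The following are equivalent:
\begin{enumerate}
\item $\Upsilon$ is injective over $\BK$;
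\item $\Upsilon$ is surjective over $\BK$;
\item none of $q$, $\oq$, $q^n\oq$ is a root of unity.
\end{enumerate}
\end{theorem}

\noindent To compare this with earlier work, write $q_2 = q^2$, $q_1^n = \oq^2$, $q_1q_2q_3 = 1$, and:
$$
t_1 = q_1^n, \qquad t_2 = q_2, \qquad t_3 = q_3^n
$$
Condition (3) says that no $t_c$ is a root of unity. The isomorphism was extended to special parameters, and to all quivers, in \cite{Wheel, NSS}. In our case these papers require characteristic $0$ and $|q_1|,|q_3|<1$ under some embedding into $\mathbb{C}$. In \cite{JN}, surjectivity is stated under the weaker hypothesis that $q_1^aq_3^b \neq 1$ for all $a,b \geq 0$ not both zero; see also \cite{Red} for a related genericity assumption. Theorem \ref{thm:range} shows that, when no $t_c$ is a root of unity, such multiplicative relations are harmless. For instance, it applies to $(q_1,q_3) = (2,\frac 14)$.

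The theorem comes from a study of the integral form over the ring $R$ of Laurent polynomials in the parameters, with $1-q^2$ inverted. A \underline{$c$--string} is a sequence of variables specialized to $y, yq_c, yq_c^2,\dots$, whose colors increase by one ($c=1$), stay constant ($c=2$), or decrease by one ($c=3$) at each step. Put $n_1=n_3=n$, $n_2=1$ and $(t;t)_m = (1-t)\dots(1-t^m)$.

\begin{theorem}
\label{thm:integral}
The $R$--subalgebra of the generic algebra $U^+$ generated by the Drinfeld generators is a free $R$--module. The map $\Upsilon$ identifies it with the set of $f \in \CA$, with coefficients in $R$, that have the following property for $c=1,2,3$: whenever the variables are partitioned into $c$--strings, of lengths $\lambda_1,\lambda_2,\dots$, the specialization of $f$ is divisible by:
\begin{equation}
\label{eqn:div}
\prod_s (t_c;t_c)_{\lfloor \lambda_s/n_c \rfloor}
\end{equation}
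\end{theorem}

\noindent In finite type $A$, integral shuffle realizations and the duality between two integral forms are due to Tsymbaliuk (\cite{T1,T2}). The conditions with $c=2$ appear in \cite{Int} for $\fgl_1$ and in \cite{JN} for all quivers. There they describe a different lattice, namely the one attached to the loop-nilpotent $K$--theoretic Hall algebra.

We construct an $R$--basis of our integral form. It consists of ordered monomials in elements $E_\gamma$, one for each real root $\gamma$, and elements $W_{1,\gamma},\dots,W_{n,\gamma}$ for each imaginary root $\gamma = (k\bde,d)$. Computing its Gram matrix describes $\Upsilon$ in the cases excluded by Theorem \ref{thm:range}.

\begin{theorem}
\label{thm:image}
Let $\BK,q,\oq$ be as in Theorem \ref{thm:range}, with $q_1 \in \BK$, and let $\ell \leq \infty$ be the multiplicative order of $q^2$. Set:
$$
\varrho_m = \begin{cases} 0 & \text{if } t_2^m = 1 \\ n - \#\{c \in \{1,3\} : t_c^m = 1\} & \text{otherwise} \end{cases}
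$$
Then $\operatorname{Im}\Upsilon$ has a basis consisting of the ordered monomials in which every $E_\gamma$ has exponent $<\ell$, and $W_{r,(k\bde,d)}$ occurs only for $r \leq \varrho_{\gcd(k,d)}$.
\end{theorem}

\noindent We use the generic theorem of \cite{Tor} as an input. We also use its method of slope subalgebras, with slope vectors as in \cite{Slope}, and the specialization method of \cite{FHHSY}. The root vectors are built from minimal pairs (compare \cite{McN}) and from the recursion for $U_q(\widehat{\mathfrak{sl}}_2)$ in \cite{D}. Straightening along convex paths goes back to \cite{BS}, and the duality between cubic relations and wheels to \cite{E, NSS}.

Two questions are left open. We do not treat $n=2$, where the Serre relations take a different form. When $q$ is a root of unity, we determine the image of $\Upsilon$, but we do not give generators of its kernel.

\section{Quantum Algebras}

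\subsection{} Let $R = \BZ[q^{\pm 1},u^{\pm 1},(1-q^2)^{-1}]$, with fraction field $\BF$, and set:
$$
q_1 = uq^{-1}, \qquad q_2 = q^2, \qquad q_3 = u^{-1}q^{-1}
$$
The involution $\dagger$ of $R$ fixes $q$ and inverts $u$, so it exchanges $q_1$ and $q_3$. We write $R_\pi$ for the localization of $R$ at a prime element $\pi$. Since $R$ is factorial, it is the intersection of the rings $R_\pi$. For $c \in \{1,3\}$, call $\pi$ \underline{$c$--regular} if it divides none of the binomials $t_c^s-1$ ($s \neq 0$) and $t_c^s-q_2$ ($s \in \BZ$). For example, $2$ is $1$--regular.

\begin{lemma}
\label{lem:primes}
Every prime is $1$--regular or $3$--regular. A prime dividing $1-t_c^m$, with $m \geq 1$, divides no $1-t_{c'}^{s}$ with $c' \neq c$ and $s \neq 0$, no $t_1^s-q_2$, and no $t_3^s-q_2$.
\end{lemma}

\begin{proof}
If $M,M' \neq 1$ are monomials and $1-M$, $1-M'$ have a common factor, then the exponent vectors of $M$ and $M'$ are proportional. In the basis $q_1,q_3$, the vectors in question are $(ns,0)$, $(ns+1,1)$ for $c=1$, and $(0,ns')$, $(1,ns'+1)$ for $c=3$, and multiples of $(1,1)$ for $c=2$. As $n \geq 3$, the equation $(ns+1)(ns'+1)=1$ forces $s=s'=0$. In that case the binomial is the unit $1-q_2$. All the claims follow.
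\end{proof}

\subsection{} Colors are elements of $\BZ/n\BZ$, and the colors $i$, $i+1$ are called \underline{adjacent}. Let $\vs^i$ be the standard basis of $\BZ^n$, and $\bde = \sum_i \vs^i$. Degrees will lie in $\Gamma = \BZ^n \times \BZ$. The \underline{length} of $\gamma = (\bk,d)$ is $|\gamma| = \sum_i k_i$. The symmetric form $(\cdot,\cdot)$ on $\Gamma$ ignores $d$, and its nonzero values on basis vectors are $(\vs^i,\vs^i)=2$ and $(\vs^i,\vs^{i\pm 1})=-1$.

For integers $i<j$, taken up to a common shift by $n$, the \underline{arc} $[i;j)$ has degree vector $\vs^i+\dots+\vs^{j-1}$. We say that it goes from the color $i$ to the color $j$. A nonzero $\bk \in \BN^n$ is the degree vector of an arc if and only if its \underline{boundary} $(k_a-k_{a-1})_a$ has the form $\vs^i-\vs^j$, possibly zero. In this case every $(\bk,d)$ is called a \underline{root}. It is \underline{imaginary} if the boundary is zero, that is, if $\bk \in \BN\bde$. Otherwise it is \underline{real}. A real root determines its arc, is indivisible in $\Gamma$, and satisfies $(\gamma,\gamma)=2$.

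\subsection{} For variables $z,w$ of colors $i,j$, define:
$$
\zeta(z,w) = \zeta_{ij}(z,w) = \begin{cases} (qz-q^{-1}w)/(z-w) & j = i \\ uz-qw & j = i+1 \\ quw-z & j = i-1 \\ 1 & \text{otherwise} \end{cases}
$$
Thus $\zeta(z,w)$ vanishes exactly when $(z,w)$ is a $c$--string for some $c$. We have:
\begin{equation}
\label{eqn:flip}
\zeta_{ij}^\dagger(z^{-1},w^{-1}) = \zeta_{ji}(w,z) \cdot \begin{cases} (-uzw)^{-1} & i,j \text{ adjacent} \\ 1 & \text{otherwise} \end{cases}
\end{equation}
For a commutative $R$--algebra $\CO$, the algebra $U^+_\CO$ is generated by the coefficients of the series $e_i(z) = \sum_{d \in \BZ} e_{i,d}z^{-d}$, with $\deg e_{i,d} = (\vs^i,d)$. The relations are:
\begin{equation}
\label{eqn:quad}
e_i(z)e_j(w)\zeta_{ji}(w,z) = e_j(w)e_i(z)\zeta_{ij}(z,w)
\end{equation}
with denominators cleared, and, for $j = i \pm 1$:
\begin{equation}
\label{eqn:serre}
\operatorname{Sym}_{z,z'} \Big[ e_j(w)e_i(z)e_i(z') - (q+q^{-1})e_i(z)e_j(w)e_i(z') + e_i(z)e_i(z')e_j(w) \Big] = 0
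\end{equation}
The diagonal coefficients of \eqref{eqn:quad} for $i=j$, and those of \eqref{eqn:serre}, are formally twice an element. We divide them by $2$; over a field this only matters in characteristic $2$. A \underline{word} is a product of generators.

To recover the conventions of \cite{Tor}, put $\oq^2 = q_1^n$ and $e_i(z) = x_i^+(zq_1^{-i})$. Injectivity and surjectivity are unaffected by field extensions. So in Theorem \ref{thm:range} we may assume that $q_1 \in \BK$, which makes $\BK$ an $R$--algebra.

\section{The Shuffle Algebra}

\subsection{} Let $\Lambda_\bk$ be the ring of Laurent polynomials over $\CO$ in $k_i$ variables of each color $i$, symmetric in the variables of each color. For sets of variables $A$ and $B$, put $\zeta(A,B) = \prod_{z \in A, w \in B} \zeta(z,w)$. The \underline{shuffle product} on $\bigoplus_\bk \Lambda_\bk$ is:
$$
f * g = \sum_{A \sqcup B} f(A)g(B)\zeta(A,B)
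$$
We often omit the symbol $*$. Let $\nu(\bk) = \sum_i k_ik_{i+1}$ be the number of adjacent pairs of variables. We give degree $(\bk,d)$ to the homogeneous polynomials of degree $d+\nu(\bk)$ in $\Lambda_\bk$.

The \underline{shuffle algebra} $\CA_\CO$ consists of the polynomials that vanish on all \underline{wheels}:
$$
(z_{i1},z_{i2},z_{i\pm 1,1}) = (q^{-1}y,qy,u^{\pm 1}y)
$$
A wheel is an oriented triangle of zeros of $\zeta$, with one side for each $c$. Hence $\CA_\CO$ is closed under $*$. After passing to numerators and rescaling, the main theorem of \cite{Tor} reads as follows.

\begin{theorem}[\cite{Tor}]
\label{thm:generic}
The assignment $e_{i,d} \mapsto z_{i1}^d$ defines an algebra isomorphism $\Upsilon : U^+_\BF \rightarrow \CA_\BF$.
\end{theorem}

\noindent Since $\CA_R$ is torsion free, $\Upsilon$ is defined over $R$, and hence over every $\CO$. Let $\oA_R \subset \CA_R$ be its image over $R$. This is the integral form of Theorem \ref{thm:integral}.

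Negating all colors, applying $\dagger$, and multiplying $\Lambda_\bk$ by $(-u)^{\nu(\bk)}$ gives a semilinear automorphism of $\CA_R$. We call it the \underline{reflection}. It preserves $\oA_R$ and exchanges $1$--strings with $3$--strings. It is compatible with the coproduct and the pairing, which we define next.

\subsection{} Let $\Delta f$ be the sum, over all degree vectors of $A$, of the expansions of $f(A,B)/\zeta(A,B)$ in the range $|A| \gg |B|$. This operation is coassociative, and for $f \in \CA_\BF$ its homogeneous components lie in $\CA_\BF \otimes \CA_\BF$. We call $\eta \in \Gamma$ a \underline{prefix} of $f$ if some nonzero component of $\Delta f$ has first factor of degree $\eta$.

For $\bs \in \BR^n$, define the \underline{height} $h_\bs(\bk,d) = d - \bs \cdot \bk$. The height of a component of $\Delta f$ is that of its first factor. The power series $g_{ij}(x) = \zeta_{ji}(x,1)/\zeta_{ij}(1,x)$ are:
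$$
g_{ii} = \frac{q^{-1}-qx}{q-q^{-1}x}, \qquad g_{i,i\pm 1} = \frac{q-u^{\mp 1}x}{1-qu^{\mp 1}x}, \qquad g_{ij} = 1 \text{ otherwise}
$$
In $\Delta(f*g)$, the variables of $f$ split as $A_1 \sqcup A_2$ and those of $g$ as $B_1 \sqcup B_2$. The corresponding term is the factorwise shuffle product of $\Delta f$ and $\Delta g$, with the extra factor $\zeta(A_2,B_1)/\zeta(B_1,A_2)$ inserted. This factor is a product of series $g_{ij}$, whose nonconstant terms lower the height. We obtain the following rule.

\medskip

\noindent (T) \emph{Suppose that the prefixes of $f$ and $g$ have heights $\leq H$ and $\leq H'$. Then those of $f*g$ have height $\leq H+H'$. The part of $\Delta(f*g)$ of height $H+H'$ is the product of the parts of $\Delta f$ and $\Delta g$ of heights $H$ and $H'$, computed by:}
\begin{equation}
\label{eqn:twist}
(a \otimes b)(a' \otimes b') = q^{-(\deg b,\deg a')} aa' \otimes bb'
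\end{equation}

\subsection{} For a word $w = e_{i_1,d_1} \dots e_{i_k,d_k}$ and a polynomial $f$ of the same degree vector, define:
\begin{equation}
\label{eqn:pair}
\langle f,w \rangle = \text{coefficient of } z_1^{d_1} \dots z_k^{d_k} \text{ in } \frac{f(z_1,\dots,z_k)}{\prod_{a<b} \zeta(z_a,z_b)}
\end{equation}
Here $z_a$ has color $i_a$, and we expand in $|z_1| \gg \dots \gg |z_k|$. For another word $w'$, the number $\langle \Upsilon w',w \rangle$ is the sum, over the color-preserving bijections $\tau$ from the letters of $w$ to those of $w'$, of the constant terms of:
$$
\prod_a z_a^{d'_{\tau a}-d_a} \prod_{a<b, \ \tau a > \tau b} g_{i_ai_b}(z_b/z_a)
$$
Exchanging $w$ with $w'$ and inverting all variables replaces $g_{ij}$ by $g_{ji} = g_{ij}^\dagger$. Hence $\langle \Upsilon w,w' \rangle = \langle \Upsilon w',w \rangle^\dagger$.

By Theorem \ref{thm:generic}, formula \eqref{eqn:pair} therefore defines a Hermitian form on $\CA_\BF$, which is $\dagger$--linear in the second argument. It is non-degenerate, because $f$ is determined by its expansions. For the same reason:
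\begin{equation}
\label{eqn:dual}
\CA_R = \{ f \in \CA_\BF : \langle f,\oA_R \rangle \subset R \}
\end{equation}
By construction, $\langle f,g*g' \rangle = \langle \Delta f,g \otimes g' \rangle$.

\subsection{} A \underline{$c$--configuration} $C$ is a partition of the variables into $c$--strings, taken up to color-preserving permutations. Let $\lambda_s$ be the lengths of the strings, and put $\|C\| = \sum_s \lambda_s^2$. The specialization $\phi_C(f)$ is a Laurent polynomial in the initial values $y_s$ of the strings.

Let $D_C$ be the product, over all strings $(z_0,z_1,\dots)$ of $C$, of $\prod_{a<b} \zeta(z_b,z_a)$ evaluated at $z_a = q_c^a$. This product telescopes. For $c=2$, it equals \eqref{eqn:div} up to a unit of $R$. For $c \neq 2$, a string of length $\lambda \geq sn$ contributes $t_c^s-1$ with exponent $(\lambda-sn+1)-(\lambda-sn) = 1$. So in this case:
\begin{equation}
\label{eqn:dc}
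D_C = \text{unit} \cdot \eqref{eqn:div} \cdot (\text{a product of binomials } t_c^s-q_2, \ s \in \BZ)
\end{equation}
Let $\CD^c_\CO \subset \CA_\CO$ consist of those $f$ such that $D_C$ divides $\phi_C(f)$ for every $c$--configuration $C$. Let $G^c = G^c_\bk = \prod (q_cz-w)$, where the product runs over the ordered pairs $(z,w)$ of distinct variables whose colors are those of a $c$--string. The following result is proved in the Appendix. For $c=2$ it is, up to normalization, a case of \cite[Theorem 2.6]{JN}, and we adapt the argument of \cite{Int, JN}.

\begin{proposition}
\label{prop:gen}
Suppose either that $\CO = R$, or that $c=2$ and $\CO$ is a field in which $q$ is not a root of unity. Then $\CD^c_\CO$ is the subalgebra generated by the ideals $G^c_\bk \Lambda_\bk$. In particular, $\oA_R \subset \CD^c_R$.
\end{proposition}

\subsection{} For $f$ with the degree vector of $[i;j)$, put $z_a = q_1^a$ in a variable of color $a$, and define:
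$$
\alpha_{[i;j)}(f) = \frac{f(z_i,\dots,z_{j-1})}{\prod_{i \leq a < b < j} \zeta(z_b,z_a)}
$$
Since $\zeta(z_a,z_{a+1}) = 0$, at most one summand of a shuffle product survives this evaluation. It follows that $\rho(f)v_i = \alpha_{[i;j)}(f)v_j$ defines a representation of $\CA_\BF$ on $\bigoplus_{i \in \BZ} \BF v_i$. Here $\rho(f)v_i = 0$ if $f$ has the degree vector of no arc $[i;j)$.

The generators act by matrices over $R$, so $\alpha_{[i;j)}(\oA_R) \subset R$. In degree $(\bk,d)$ we have $\alpha_{[i+n;j+n)} = t_1^d \alpha_{[i;j)}$. Thus $\alpha$ depends on the arc only up to a unit. For a real root $\gamma$ we write $\alpha_\gamma$.

\subsection{} The \underline{slope subalgebra} $\CB_\bs \subset \CA_\BF$ is spanned by the homogeneous $f$ such that $h_\bs(\deg f) = 0$ and $h_\bs \leq 0$ on all prefixes of $f$. Let $\Delta_\bs$ be the part of $\Delta$ of height $0$. By coassociativity it maps $\CB_\bs$ to $\CB_\bs \otimes \CB_\bs$. By (T), it is multiplicative for the rule \eqref{eqn:twist}. The next result is proved in the Appendix.

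\begin{lemma}
\label{lem:test}
Let $\pi$ be $1$--regular, and let $f \in \CB_\bs$ be homogeneous. For each partition of its degree vector into arcs $C_1,\dots,C_p$ with all $\bs \cdot C_a \in \BZ$, listed in any chosen order, consider the number:
\begin{equation}
\label{eqn:test}
(\alpha_{C_1} \otimes \dots \otimes \alpha_{C_p}) \Delta_\bs^{(p-1)}(f)
\end{equation}
Then $f$ has coefficients in $R_\pi$ if and only if all these numbers lie in $R_\pi$.
\end{lemma}

\noindent Rescaling $f$ shows that the numbers \eqref{eqn:test} determine $f$. Hence the dimension of a graded piece of $\CB_\bs$ is at most the number of such partitions. In particular, every degree that occurs in $\CB_\bs$ is a sum of roots of height $0$.

\begin{lemma}
\label{lem:const}
If $\bs$ varies in a convex set on which the set of roots of height $0$ is constant, then $\CB_\bs$ and $\Delta_\bs$ are constant.
\end{lemma}

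\begin{proof}
For fixed $f$, the condition $f \in \CB_\bs$ is closed in $\bs$. Suppose that it holds at $\bs$. The prefixes of height $0$, including $\deg f$, are sums of roots of height $0$, so they keep height $0$ on the whole set. The other prefixes keep negative height near $\bs$, since they have finitely many degree vectors and $d \in \BZ$. So the condition is also open.
\end{proof}

\subsection{} Call $\theta \in \BR^n$ \underline{generic} if $\theta \cdot \bde = 0$ and $1,\theta_1,\dots,\theta_{n-1}$ are linearly independent over $\BQ$. For such a $\theta$, the \underline{slope} of $\gamma = (\bk,d)$ is $\mu(\gamma) = (d-\theta \cdot \bk)/|\gamma|$. Two degrees have the same slope only if they are proportional. We write $\CB_\mu = \CB_{\theta+\mu\bde}$. This algebra is trivial unless $\mu$ is the slope of a unique real root, or of a ray of imaginary roots.

An \underline{ordered product} is a product of homogeneous elements of positive length from various $\CB_\mu$, with strictly decreasing slopes. We will use the following lemma twice. In it, ordered products are formed from the spaces $V_\mu$.

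\begin{lemma}
\label{lem:straight}
Let $V$ be a $\Gamma$--graded algebra generated by elements $e_{i,d}$, and let $k \geq 2$. Suppose that graded subspaces $V_\mu$ of slope $\mu$ are given in lengths $<k$, and that they contain the generators. Suppose also that, in lengths $<k$ and for $\mu \leq \mu'$, the space $V_\mu V_{\mu'}$ lies in the span of the ordered products with slopes $\leq \mu'$.

Let $w$ be a word of length $k$ with an initial subword of slope $>\mu(\deg w)$. Then $w$ is a linear combination of ordered products with at least two factors.
\end{lemma}

\begin{proof}
To a product $b_1 \dots b_p$ of elements of the $V_\mu$, attach the plane path with steps $(|\bk|,d-\theta \cdot \bk)$, where $(\bk,d)$ runs over the degrees of the factors. The path of $w$ has a vertex strictly above its chord. If a product with this property is not ordered, then $p \geq 3$, and two consecutive factors have slopes $\mu \leq \mu'$. Their total length is $<k$, so we can rewrite their product by the hypothesis.

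If $\mu = \mu'$, two steps merge. Otherwise the path is raised. In both cases it still has a vertex strictly above the chord, and its largest slope does not increase. There are only finitely many sequences of degrees with a given sum and with slopes bounded above. So the process terminates.
\end{proof}

\begin{proposition}
\label{prop:factor}
Multiplication in decreasing order of slope is an isomorphism $\bigotimes_\mu \CB_\mu \cong \CA_\BF$. It identifies the pairing with the tensor product of the pairings on the $\CB_\mu$, and these are non-degenerate.
\end{proposition}

\begin{proof}
Let $b = b_1 \dots b_p$ and $b' = b_1' \dots b'_{p'}$ be ordered products with $\langle b,b' \rangle \neq 0$. Then $\deg b_1'$ is a prefix of $b$. By (T), its slope is at most the slope $\mu$ of $b_1$. By symmetry, the two slopes are equal.

At slope $\mu$, the part of $\Delta b$ of height $0$ is $\Delta_\mu(b_1)(1 \otimes b_2 \dots b_p)$. So $b_1'$ is no longer than $b_1$, and by symmetry the two have the same degree. Thus $\langle b,b' \rangle = \langle b_1,b_1' \rangle \langle b_2 \dots b_p, b_2' \dots b'_{p'} \rangle$. Iterating proves the formula for the pairing.

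We prove the remaining claims by induction on the length $k$, the case $k=1$ being clear. By (T) and orthogonality, Lemma \ref{lem:straight} applies with $V_\mu = \CB_\mu$. Let $f$ be homogeneous of length $k$. Its prefixes have bounded slope, so it is orthogonal to all but finitely many of the blocks $\CB_{\mu_1} \dots \CB_{\mu_p}$ with $p \geq 2$ in its degree. These blocks are finite-dimensional, and non-degenerate by induction.

Subtract from $f$ its orthogonal projections to these blocks. By Lemma \ref{lem:straight}, the remainder is orthogonal to every word with an initial subword of slope $>\mu(\deg f)$. So the remainder lies in $\CB_{\mu(\deg f)}$. Finally, the pairing is non-degenerate on this last block because it is non-degenerate on $\CA_\BF$.
\end{proof}

\section{Root Vectors and Specialization}

\begin{proposition}
\label{prop:real}
For every generic $\theta$ and every real root $\gamma$, there is an element $E_\gamma \in \oA_R \cap \CB_{\mu(\gamma)}$ of degree $\gamma$ such that $\alpha_\gamma(E_\gamma) \in R^\times$.
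\end{proposition}

\noindent By Lemma \ref{lem:test}, such an $E_\gamma$ spans the degree $\gamma$ part of $\CB_{\mu(\gamma)}$. Since $\alpha_\gamma(\oA_R) \subset R$, it generates the intersection of this line with $\oA_R$, and so it is unique up to a unit. The proof is by induction on $|\gamma|$. It requires some preparation at imaginary slopes.

\subsection{}\label{sub:alcove} Fix $\gamma_0 = (a\bde,b)$ with $a>0$ and $\gcd(a,b)=1$. Let $\bs = \theta + \mu(\gamma_0)\bde$, so that $\bs \cdot \bde = b/a$. For any $\bs'$ with $\bs' \cdot \bde = b/a$, the points:
$$
x_j = -(s'_0+\dots+s'_{j-1}) \in \BR \big/ \tfrac 1a \BZ
$$
depend only on $j$ modulo $n$. The heights of the roots going from the color $i$ to the color $j$ fill the coset $x_j-x_i$. Two such roots have the same height exactly when they differ by a multiple of $\gamma_0$.

For $\bs' = \bs$ the $n$ points are distinct. List the colors as $i_1,\dots,i_n$ in the cyclic order of these points, with indices modulo $n$. Let $\beta_r$ be the root from $i_r$ to $i_{r+1}$, of length $<an$, whose height is the gap between the two points. The gaps add up to $1/a$.

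The \underline{alcove} is the open simplex on which all $\beta_r$ have positive height. On it, the roots of height $0$ are the multiples of $\gamma_0$. So $\CB_{\bs'} = \CB_\bs$ on the alcove, by Lemma \ref{lem:const}.

Now fix $r$, and put $\beta = \beta_r$ and $\beta' = \gamma_0-\beta$. Choose $\bs_0$ in the open facet where $\beta$ has height $0$, and write $\Delta_0 = \Delta_{\bs_0}$. The roots of height $0$ at $\bs_0$ are the multiples of $\gamma_0$ and the elements of $\beta+\BN\gamma_0$ and $\beta'+\BN\gamma_0$. So all degrees in $\CB_{\bs_0}$ have the form $x\beta+y\beta'$ with $x,y \in \BN$. We call $x-y$ the \underline{level}. The level of a term of $\Delta_0 f$ is that of its first factor.

Choose a generic $\theta'$ such that $\bs' = \theta'+\mu(\gamma_0)\bde$ lies in the alcove and is very close to $\bs_0$. Here ``close'' means that, in the finitely many lengths under consideration, heights which are nonzero at $\bs_0$ keep their sign. The height at $\bs'$ of $x\beta+y\beta'$ is its level times the small number $h_{\bs'}(\beta)>0$. This gives the following facts.

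\begin{itemize}
\item[(a)] $\CB_\bs$ consists of the $f \in \CB_{\bs_0}$ of level $0$ such that $\Delta_0f$ has no terms of positive level. For such $f$, the level $0$ part of $\Delta_0f$ is $\Delta_\bs f$.

\item[(b)] Let $f \in \CB_{\bs_0}$ have level $-1$, and suppose that all terms of $\Delta_0f$ other than $1 \otimes f$ have negative level. Then $f$ lies in a slope subalgebra for $\theta'$. Indeed, at the slope of $f$, the height of such a term with first factor of degree $\eta$ is $h_{\bs'}(\beta)(\text{level}(\eta)+|\eta|/|\deg f|) \leq 0$.

\item[(c)] Elements of degree $\beta$ or $\beta'$ in a slope subalgebra for $\theta'$ lie in $\CB_{\bs_0}$. They are primitive there, for degree reasons.
\end{itemize}

\subsection{}\label{sub:xy} Define operators on the representation $\rho$ as follows. Let $Tv_j = q_1^{jb}v_{j+an}$, and let $P_r$ be the projection onto the span of the $v_j$ with $j \equiv i_r$. For $f \in \CB_\bs$ of degree $m\gamma_0$, we have:
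$$
\rho(f) = \sum_r \chi_r(f) T^m P_r
$$
Each $\chi_r$ is an algebra homomorphism $\CB_\bs \rightarrow \BF$. In degree $m\gamma_0$, it is a unit multiple of $\alpha_{[i_r;i_r+man)}$.

For $f$ of degree $\eta = (\bk,d)$, one has $\rho(f)T = q_1^{and-b|\eta|}\,T\rho(f)$. Let $\omega_r$ be this constant for $\eta = \beta_r$. The exponent is $an\,h_\bs(\eta)$ when $\eta$ is imaginary, and $\sum_r \beta_r$ is imaginary of height $1/a$. Hence:
\begin{equation}
\label{eqn:mono}
\omega_1 \dots \omega_n = t_1
\end{equation}
Assume that Proposition \ref{prop:real} is known in lengths $<|\gamma_0|$. Let $X = E_\beta$ and $Y_1 = E_{\beta'}$, both taken for $\theta'$. Rescale $Y_1$ by a unit so that $\rho(Y_1X) = TP_r$. Then $\rho(XY_1) = \omega_rTP_{r+1}$. Put $Z_1 = Y_1X-q_2XY_1 \in \oA_R$. By (c), \eqref{eqn:twist} and $(\beta,\beta')=-2$, we get:
\begin{equation}
\label{eqn:z1}
\begin{aligned}
\Delta_0Z_1 &= Z_1 \otimes 1 + 1 \otimes Z_1 + (1-q_2^2)\,Y_1 \otimes X \\
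\rho(Z_1) &= T(P_r-q_2\omega_rP_{r+1})
\end{aligned}
\end{equation}
By (a), the element $Z_1$ lies in $\CB_\bs$.

\begin{proof}[Proof of Proposition \ref{prop:real}]
In length $1$ we take the generators. Let $\gamma$ be a longer real root, going from $i$ to $j$, and let $h$ be the height at the slope of $\gamma$. Since $\gamma$ is indivisible, $h \neq 0$ on all shorter roots. Choose a decomposition $\gamma = \gamma_1+\gamma_2$ into two roots with $h(\gamma_1)>0$ minimal.

Take any $f_1,f_2 \in \oA_R$ of degrees $\gamma_1,\gamma_2$ which lie in their slope subalgebras, and set:
$$
Z = f_2f_1 - q^{-(\gamma_1,\gamma_2)}f_1f_2
$$
By (T), both products have prefixes of height $\leq h(\gamma_1)$, and their parts of this height cancel in $\Delta Z$. So all prefixes of $Z$ have height $<h(\gamma_1)$.

We claim that $Z \in \CB_{\mu(\gamma)}$. If not, then $Z$ pairs nontrivially with an ordered product of at least two factors. The factors of slope $>\mu(\gamma)$ add up to a prefix of $Z$, of some height $H<h(\gamma_1)$. Splitting the degrees of all the factors into roots, we write $\gamma$ as a sum of at least two roots, each with $|h| \leq H$. One of these, say $\eta$, is real and starts at $i$. Taking boundaries shows that $\gamma-\eta$ is also a root. This contradicts the minimality of $h(\gamma_1)$, and proves the claim.

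It remains to choose $f_1,f_2$ so that $\alpha_\gamma(Z)$ is a unit. Suppose first that $\gamma_1,\gamma_2$ are real. Then one goes from $i$ to some color $k \neq i,j$, and the other from $k$ to $j$. Take $f_1 = E_{\gamma_1}$ and $f_2 = E_{\gamma_2}$. One of the two products sends $v_i$ to a unit multiple of $v_j$, and the other kills $v_i$.

Otherwise, one of the two roots goes from $i$ to $j$, and the other is imaginary. By minimality the imaginary one is an indivisible $\gamma_0$. As $n \geq 3$, there is an $r$ such that $\{i_r,i_{r+1}\}$ contains $i$ but not $j$. Take the corresponding $Z_1$, together with the root vector of the real root. By \eqref{eqn:z1}, one product again acts on $v_i$ by a unit and the other by zero.
\end{proof}

\subsection{} We return to the imaginary slope $\bs$. The form $(\cdot,\cdot)$ vanishes on its degrees, so $\CB_\bs$ is an ordinary graded bialgebra. By Lemma \ref{lem:test}, graded convolution products of the characters $\chi_r$ separate its elements. Hence $\CB_\bs$ is commutative. For fixed $r$, define:
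$$
Y_{m+1} = \frac{Z_1Y_m-Y_mZ_1}{1+q_2}, \qquad Z_m = Y_mX-q_2XY_m, \qquad W_{r,m} = (1-q_2^{-1})Z_m
$$
and $W_{r,0}=1$. The element $W_{r,m}$ is the one called $W_{r,m\gamma_0}$ in the Introduction. Put:
$$
\Psi_r(x) = \sum_{m \geq 0} W_{r,m}x^m = \exp \Big( \sum_{m \geq 1} \frac{p_{r,m}x^m}m \Big), \qquad \kappa_r = \frac{(1-q_2)^2}{q_2} \langle X,X \rangle \langle Y_1,Y_1 \rangle
$$
Let $S_m$ be the $n \times n$ matrix whose only nonzero entries are $(S_m)_{r,r+1} = \omega_r^m$. By \eqref{eqn:mono}, its characteristic polynomial is $x^n-t_1^m$.

\begin{proposition}
\label{prop:imag}
The $W_{r,m}$ with $m \geq 1$ lie in $\oA_R$, and they freely generate the commutative algebra $\CB_\bs$. The series $\Psi_r(x)$ are group-like. For every primitive $f \in \CB_\bs$ of degree $m\gamma_0$, we have:
\begin{equation}
\label{eqn:wpair}
\langle f,W_{r,m} \rangle = -\kappa_r^m \big( \chi_r(f)-\omega_r^{-m}\chi_{r+1}(f) \big)
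\end{equation}
The matrix $M^{(m)} = \big( \frac 1m \langle p_{r,m},p_{r',m} \rangle \big)_{r,r'}$ is:
\begin{equation}
\label{eqn:gram}
M^{(m)} = -(1-q_2^{-m})(1-q_2^mS_m)(1-S_m^{-1}) \operatorname{diag}(\kappa_1^m,\dots,\kappa_n^m)
\end{equation}
\end{proposition}

\begin{proof}
Fix $r$ and write $W_m = W_{r,m}$. We prove by induction that:
\begin{equation}
\label{eqn:dy}
\Delta_0Y_m = 1 \otimes Y_m + \sum_{k=1}^m Y_k \otimes W_{m-k} + (\text{terms of level} \leq -2)
\end{equation}
Suppose that \eqref{eqn:dy} holds for $m$. In $\Delta_0Z_m$ the two terms $X \otimes Y_m$ of level $1$ cancel, and the part of level $0$ is $1 \otimes Z_m + \sum_k Z_k \otimes W_{m-k}$. By (a), it follows that $W_m \in \CB_\bs$ and $\Delta_\bs W_m = \sum_{k=0}^m W_k \otimes W_{m-k}$.

Now commute \eqref{eqn:dy} with $\Delta_0Z_1$. Since $Z_1$ commutes with the $W_k$, the part of level $-1$ is:
$$
\sum_{k=1}^m [Z_1,Y_k] \otimes W_{m-k} + (1-q_2^2)\,Y_1 \otimes (XY_m-q_2^{-1}Y_mX)
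$$
Dividing by $1+q_2$ gives \eqref{eqn:dy} for $m+1$.

From \eqref{eqn:z1} we obtain, by induction:
$$
\rho(Y_m) = T^{m-1}\rho(Y_1), \qquad \rho(Z_m) = T^m(P_r-q_2\omega_r^mP_{r+1})
$$
By (b) and \eqref{eqn:dy}, $Y_m$ is a multiple of the real root vector of its degree, for a suitable $\theta'$. Its value under $\alpha$ is a unit, so the multiple is a unit. Hence $Y_m$ and $W_m$ lie in $\oA_R$, in spite of the division by $1+q_2$. Moreover:
$$
\chi_r(\Psi_r(x)) = \frac{1-q_2^{-1}x}{1-x}, \qquad \chi_{r+1}(\Psi_r(x)) = \frac{1-q_2\omega_rx}{1-\omega_rx}
$$
and the other characters take the value $1$. Taking logarithms gives:
\begin{equation}
\label{eqn:chip}
\big( \chi_{r'}(p_{r,m}) \big)_{r,r'} = (1-q_2^{-m})(1-q_2^mS_m)
\end{equation}
This matrix is invertible over $\BF$. So the primitive elements $p_{r,m}$ are linearly independent, and hence algebraically independent, since the characteristic is $0$. They generate $\CB_\bs$ by the dimension bound following Lemma \ref{lem:test}.

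Put $N_m = \langle Y_m,Y_m \rangle$, which is nonzero by Proposition \ref{prop:factor}. Pair the definition of $Y_{m+1}$ with $Y_{m+1}$, and use \eqref{eqn:dy}. This gives $(1+q_2)N_{m+1} = -N_m \langle Z_1,W_1 \rangle$. By \eqref{eqn:z1}, we have $\langle Z_1,Z_1 \rangle = (1-q_2^2)N_1 \langle X,X \rangle$. Therefore $N_{m+1} = \kappa_rN_m$.

Let $f$ be primitive of degree $m\gamma_0$. In $\Delta_0[f,Y_1]$ the two terms $f \otimes Y_1$ cancel. By (b), the commutator $[f,Y_1]$ is therefore a multiple of $Y_{m+1}$. Applying $\rho$ determines the multiple:
$$
[f,Y_1] = \big( \chi_r(f)-\omega_r^{-m}\chi_{r+1}(f) \big) Y_{m+1}
$$
By \eqref{eqn:dy}, the pairing of the left-hand side with $Y_{m+1}$ is $-N_1 \langle f,W_m \rangle$. This proves \eqref{eqn:wpair}. Primitive elements are orthogonal to products, so $\langle f,p_{r,m} \rangle = m\langle f,W_{r,m} \rangle$. Together with \eqref{eqn:chip}, this proves \eqref{eqn:gram}.
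\end{proof}

\subsection{} Let $L_\mu$ be the $R$--span of the monomials in the root vectors of slope $\mu$. Thus $L_\mu = R[E_\gamma]$ for a real slope, and $L_\mu = R[W_{r,m}]$ for an imaginary one. Let $L_\mu^\vee \subset \CB_\mu$ be the dual lattice. Rescaling $X$ and $Y_1$ by units rescales the $W_{r,m}$ by units. So these lattices do not depend on our normalizations, and the reflection carries them to the corresponding lattices for the reflected $\theta$.

An \underline{ordered monomial} is an ordered product of such monomials. By Proposition \ref{prop:factor}, the ordered monomials form a basis of $\CA_\BF$. The dual basis consists of the ordered products of the dual basis elements of the $L_\mu^\vee$.

\begin{theorem}
\label{thm:pbw}
The ordered monomials form an $R$--basis of $\oA_R$, and their duals form an $R$--basis of $\CA_R$. All the norms $N_\gamma = \langle E_\gamma,E_\gamma \rangle$ are units of $R$.
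\end{theorem}

\begin{proof}
Suppose that $N_\gamma \in R^\times$ for all generic $\theta$ and all real $\gamma$ of length $<k$. We first show that $L_\mu^\vee \subset \CA_R$ in lengths $<k$. It suffices to check integrality at each prime $\pi$. By Lemma \ref{lem:primes} and the reflection, we may assume that $\pi$ is $1$--regular. Then Lemma \ref{lem:test} applies.

At a real slope, $E_\gamma$ is primitive and $(\gamma,\gamma)=2$. So the component of $E_\gamma^{\otimes m}$ in the iterated coproduct of $E_\gamma^m$ has coefficient $[m]! = \prod_{j=1}^m (1-q_2^{-j})/(1-q_2^{-1})$. Hence:
\begin{equation}
\label{eqn:power}
(E_\gamma^m)^\vee = \frac{E_\gamma^m}{N_\gamma^m [m]!}
\end{equation}
The number \eqref{eqn:test} attached to this element is a unit, as required.

At an imaginary slope, the $\kappa_r$ are units by our hypothesis. Let $\chi_r(x) = \sum_m \chi_{r,m}x^m$, where $\chi_{r,m}$ is the restriction of $\chi_r$ to degree $m\gamma_0$. We view this as a series in the graded dual algebra of $\CB_\bs$, which is commutative. Since $\Psi_r(x)$ is group-like, $\langle \cdot,\Psi_r(x) \rangle$ is a character. Characters are determined by their values on primitive elements, so \eqref{eqn:wpair} gives:
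$$
\langle \cdot,\Psi_r(x) \rangle = \chi_{r+1}(\kappa_r\omega_r^{-1}x) \cdot \chi_r(\kappa_rx)^{-1}
$$
Thus $\langle \cdot,W_{r,m} \rangle$ is a linear form in the $\chi_{r',m}$, plus a polynomial over $R$ in the $\chi_{r',m'}$ with $m'<m$. The matrix of these linear forms has determinant a unit times $\det(1-S_m^{-1}) = 1-t_1^{-m}$, which is invertible in $R_\pi$. By induction on $m$, every $\chi_{r,m}$ is a polynomial over $R_\pi$ in the functionals $\langle \cdot,W_{r',m'} \rangle$. Up to units, the functionals \eqref{eqn:test} are the monomials in the $\chi_{r,m}$. So they take values in $R_\pi$ on $L_\mu^\vee$, as required.

Now let $\gamma$ be real of length $k$, and let $w$ be a word of degree $\gamma$. Write:
$$
\Upsilon w = cE_\gamma + \sum_b c_b b
$$
where $b$ runs over the ordered monomials involving at least two slopes. We have just shown that $b^\vee \in \CA_R$, so $c_b = \langle \Upsilon w,b^\vee \rangle \in R$. Hence $cE_\gamma \in \oA_R$, and so $c \in R$. Therefore $\langle E_\gamma,w \rangle \in N_\gamma R$ for all words $w$. By \eqref{eqn:dual}, this means that $E_\gamma/N_\gamma \in \CA_R$.

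Applying $\alpha_\gamma$ shows that $N_\gamma^{-1} \in R_\pi$ for every $1$--regular $\pi$. The reflection gives the same for every $3$--regular $\pi$. Since $N_\gamma \in R$, it is a unit. This completes the induction on $k$.

We now know that all $b$ lie in $\oA_R$ and all $b^\vee$ lie in $\CA_R$. These two modules pair into $R$, so both families are $R$--bases.
\end{proof}

\subsection{} Let $\BK$ be a field which is an $R$--algebra. The map $\Upsilon$ over $\BK$ factors as:
\begin{equation}
\label{eqn:three}
U^+_\BK \twoheadrightarrow \oA_R \otimes \BK \longrightarrow \CA_R \otimes \BK \hookrightarrow \CA_\BK
\end{equation}
The last arrow is injective because the coordinates $\langle \cdot,b \rangle$ are $R$--linear combinations of the functionals \eqref{eqn:pair}, and these are defined on $\CA_\BK$. By Theorem \ref{thm:pbw}, the middle arrow is the tensor product of the maps $L_\mu \otimes \BK \rightarrow L_\mu^\vee \otimes \BK$.

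\begin{proof}[Proof of Theorem \ref{thm:image}]
It suffices to treat one slope at a time. At a real slope the claim follows from \eqref{eqn:power}, because $[m]! \neq 0$ in $\BK$ exactly when $m<\ell$.

At an imaginary slope, $L_\mu$ is the $n$--th tensor power of the Hopf algebra of symmetric functions, with power sums $p_{r,m}$. This Hopf algebra is self-dual over $\BZ$ (\cite[I.4, I.5]{Mac}). So $L_\mu^\vee$ is the polynomial ring over $R$ in the coefficients $H_{r,m}$ of the series:
$$
H_r(x) = \exp \Big( \sum_{m \geq 1} \frac{p^\vee_{r,m}x^m}m \Big)
$$
Here the $p^\vee_{r,m}$ are the primitive elements with $\langle p^\vee_{r,m},p_{r',m} \rangle = m\delta_{rr'}$. We have $p_{r,m} = \sum_{r'} M^{(m)}_{rr'}p^\vee_{r',m}$. By \eqref{eqn:gram}, each $\Psi_r(x)$ is therefore a finite product of series $H_{r'}(\text{unit} \cdot x)^{\pm 1}$, and:
\begin{equation}
\label{eqn:linear}
W_{r,m} = \sum_{r'} M^{(m)}_{rr'}H_{r',m} + (\text{a polynomial over } R \text{ in the } H_{r',m'} \text{ with } m'<m)
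\end{equation}
We claim that, over $\BK$, the first $\varrho_m$ rows of $M^{(m)}$ form a basis of its row space. If $q_2^m=1$, the matrix is zero. Otherwise, the polynomials $1-q_2^mx$ and $x-1$ are coprime. So the left kernel of $M^{(m)}$ is the direct sum of the left eigenspaces of $S_m$ for the eigenvalues $q_2^{-m}$ and $1$. These are lines if $t_3^m=1$, respectively $t_1^m=1$, and are zero otherwise. Thus the rank is $\varrho_m$.

An eigenvector of $S_m$ has no zero coordinates. Any vector in the left kernel satisfies a cyclic three-term recurrence with nonzero outer coefficients, so it vanishes if two consecutive coordinates do. In all cases, a kernel vector supported on the first $\varrho_m$ coordinates is zero. This proves the claim.

By \eqref{eqn:linear}, the $W_{r,m}$ with $r \leq \varrho_m$ are then part of a system of free generators of $L^\vee_\mu \otimes \BK$. It remains to show that the image is no larger than the polynomial ring they generate. In characteristic $0$, the image is generated by the $p_{r,m}$, and these span a space of dimension $\varrho_m$ in degree $m\gamma_0$. So the dimensions agree.

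In characteristic $p$, we may assume that $\BK$ is perfect. Lift $q$ and $u$ to their Teichm\"uller representatives in the ring of Witt vectors of $\BK$. This lifts the map $R \rightarrow \BK$ to characteristic $0$, and it does not change the numbers $\varrho_m$. The rank of a matrix cannot increase under reduction modulo $p$, so the same upper bound holds.
\end{proof}

\noindent The last ingredient for Theorem \ref{thm:range} is proved in the Appendix.

\begin{proposition}
\label{prop:flat}
If $q$ is not a root of unity in $\BK$, then the first and last arrows of \eqref{eqn:three} are isomorphisms.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The middle arrow of \eqref{eqn:three} is a direct sum of finite square matrices. By Theorem \ref{thm:image}, all of them are invertible exactly when no $t_c$ is a root of unity. If this holds, then $\Upsilon$ is an isomorphism by Proposition \ref{prop:flat}. If it fails, then the middle arrow is neither injective nor surjective, and the same is true of $\Upsilon$.
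\end{proof}

\subsection{} For Theorem \ref{thm:integral} we need to locate the poles of one family of pairings. The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:molien}
For $F,F' \in \Lambda_\bk$ with coefficients in $R$, the pairing $\langle G^2F,G^1F' \rangle$ lies in $R[(1-t_1^s)^{-1}]_{s \geq 1}$.
\end{lemma}

\noindent By Hermitian symmetry, $\langle G^1F,G^2F' \rangle$ has only denominators $1-t_3^s$. By the reflection, $\langle G^3F,G^2F' \rangle$ has only denominators $1-t_1^s$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Freeness is part of Theorem \ref{thm:pbw}. Elements of $\oA_R$ satisfy the divisibility conditions by Proposition \ref{prop:gen} and \eqref{eqn:dc}. Conversely, suppose that $f \in \CA_R$ satisfies them. Since $\oA_R$ is free, it suffices to show that $f \in \oA_R \otimes R_\pi$ for every prime $\pi$.

If $\pi$ divides no $1-t_c^m$, then \eqref{eqn:gram}, \eqref{eqn:power} and \eqref{eqn:linear} show that $L_\mu$ and $L_\mu^\vee$ agree over $R_\pi$. So there is nothing to prove.

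Suppose that $\pi$ divides $1-t_c^m$. By \eqref{eqn:dc} and Lemma \ref{lem:primes}, a multiple of $f$ by an element prime to $\pi$ lies in $\CD^c_R$. By Proposition \ref{prop:gen}, we may therefore assume that $f = G^cF$. By Theorem \ref{thm:pbw}, we must show that $\langle G^cF,g \rangle \in R_\pi$ for every $g \in \CA_R$.

Put $c'=1$ if $c=2$, and $c'=2$ otherwise. Let $D$ be the product of the $D_C$ over all $c'$--configurations of the variables of $g$. Then $Dg \in \CD^{c'}_R$, and $D^\dagger$ is prime to $\pi$ by Lemma \ref{lem:primes}. So we may assume that $g$ is a shuffle product of elements of the form $G^{c'}F'$.

The components of $\Delta(G^cF)$ lie in $G^c\Lambda \otimes G^c\Lambda$. This reduces us to the case $g = G^{c'}F'$. In that case Lemma \ref{lem:molien}, and the remark after it, show that only denominators $1-t_{c''}^s$ with $c'' \neq c$ occur. These are prime to $\pi$.
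\end{proof}

\section{Appendix}

\noindent Two of the postponed proofs rely on the following count of zeros, in the manner of \cite{FHHSY}.

\begin{lemma}
\label{lem:zeros}
Let $f \in \CA_\CO$, let $C$ be a $c$--configuration, and assume one of the following:
\begin{itemize}
\item $c=2$, $\CO$ is a domain in which $q$ is not a root of unity, and $\BK = \operatorname{Frac}\CO$;
\item $c=1$, and $(\CO,\BK)$ is $(R,\BF)$ or $(R_\pi,R_\pi/\pi)$ with $\pi$ a $1$--regular prime.
\end{itemize}
Suppose that $\phi_{C'}(f) = 0$ over $\BK$ whenever $\|C'\|>\|C\|$. Then, over $\BK$, the polynomial $\phi_C(f)$ is divisible by a product $\Pi_C$ of forms $y_{s'}-(\text{monomial in } q,u)\,y_s$, which depends only on $C$.

The number of factors for two strings of lengths $\lambda \geq \lambda'$ is as follows. For $c=1$, it is the number of adjacent pairs with one variable in each string. For $c=2$, it is $(\lambda-1)\lambda'$ if the colors are adjacent, $2\lambda'$ if they are equal, and $0$ otherwise.
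\end{lemma}

\begin{proof}
Factors coming from different pairs of strings are coprime. So fix two strings $A,B$ of lengths $\lambda \geq \lambda'$, with initial values $y,y'$. There are two kinds of factors.

First, specialize $A$ and keep the other variables free. The result vanishes whenever a variable $w$ of $B$ forms a wheel with two consecutive variables of $A$. The resulting linear forms in $w$ and $y$ are monic in $w$ and are distinct over $\operatorname{Frac}\CO$. So their product divides the polynomial over $\CO$. This remains true, with multiplicities, after we specialize the other variables and pass to $\BK$.

Second, $\phi_C(f)$ vanishes over $\BK$ when a variable of $B$ takes the color and value that extend $A$ at one of its ends. Indeed, a part of $B$ can then be joined to $A$, which gives a configuration $C'$ with $\|C'\|>\|C\|$.

Let $c=2$. For adjacent colors there are $(\lambda-1)\lambda'$ factors of the first kind. For equal colors there are $2\lambda'$ factors of the second kind, at the distinct points $y'/y = q_2^{-1-a}$ and $q_2^{\lambda-a}$, for $0 \leq a < \lambda'$.

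Let $c=1$. Shift the parameters $y,y'$ so that $A = [i;j)$ has values $yq_1^a$ and $B = [i';j')$ has values $y'q_1^b$. Consider an adjacent pair $a \in A$, $b \in B$.
\begin{itemize}
\item If $b \equiv a-1$ and $a-1 \in A$, there is a factor of the first kind, at $y'/y = q_2^{-1}q_1^{a-1-b}$.
\item If $b \equiv a+1$ and $a+1 \in A$, there is a factor of the first kind, at $y'/y = q_2q_1^{a+1-b}$.
\item In the remaining cases there is a factor of the second kind, at $y'/y = q_1^{i-1-b}$ or $q_1^{j-b}$.
\end{itemize}
All powers of $q_1$ written here are powers of $t_1$. The exponents in the last item are distinct, because $\lambda' \leq \lambda$. By regularity, the factors of the second kind are therefore distinct over $\BK$ from each other and from those of the first kind. So all the factors divide $\phi_C(f)$ simultaneously.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
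By the reflection, we may assume that $c \neq 3$. The polynomial $G^c$ vanishes on every wheel and on every $c$--string of length $\geq 2$. So $G^c\Lambda \subset \CD^c$.

Next, $\CD^c$ is a subalgebra. Indeed, in a nonzero term of $\phi_C(f*g)$, each string is cut in two, with its initial part assigned to $g$. The $\zeta$ factors across these cuts supply the part of $D_C$ that is not supplied by $f$ and $g$. The other $\zeta$ factors are ratios of monic linear forms in the $y_s$, which do not affect divisibility by constants.

Fix a configuration $C$. Its \underline{layer} $r \geq 0$ consists of the $r$--th variables of the strings, counted from $0$. Take a symmetric Laurent polynomial $F_r$ with the degree vector of each layer, and put:
$$
g = \dots * (G^cF_2) * (G^cF_1) * (G^cF_0)
$$
In a nonzero term of $\phi_{C'}(g)$, successive variables of each string of $C'$ go to strictly increasing layers. So the partition formed by the lengths of $C'$ is dominated by that of $C$. If the two partitions are equal, then the $r$--th variable of each string must go to layer $r$, and comparing colors gives $C'=C$. Hence $\phi_{C'}(g)=0$ for all $C' \neq C$ with $\|C'\| \geq \|C\|$, and:
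$$
\phi_C(g) = D_C \cdot Q \cdot \prod_r F_r(\text{layer } r)
$$
Here $Q$ is an invertible monomial times a ratio of products of linear forms in the $y_s$.

We compute the total exponent of these forms. For $c=1$, every adjacent pair in different strings contributes $1$, through either $G^1$ or $\zeta$. For $c=2$, two strings of adjacent colors contribute $\lambda\lambda'-\lambda'$ through $\zeta$, and two strings of equal colors contribute $2\lambda'$ through $G^2$. The functions $\zeta_{ii}$ contribute $0$. So the total exponent equals the number of factors of $\Pi_C$. By Lemma \ref{lem:zeros}, applied to $g$ with all $F_r=1$, the polynomial $\Pi_C$ divides $Q$. Hence $Q/\Pi_C$ is an invertible monomial.

Now take $0 \neq f \in \CD^c$, and choose $C$ with $\phi_C(f) \neq 0$ and $\|C\|$ maximal. By Lemma \ref{lem:zeros}, the ratio $\phi_C(f)/(D_CQ)$ is a Laurent polynomial over $\CO$. It is symmetric in the $y_s$ belonging to strings of the same length and initial color.

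Every such polynomial is a sum of products $\prod_r F_r(\text{layer } r)$. To see this, let $\Sigma_{i,r}$ be the set of $y_s$ whose string has initial color $i$ and length $>r$. The $F_r$ provide all symmetric Laurent polynomials in each $\Sigma_{i,r}$. These sets are nested, so dividing the series $\prod (1+xy_s)$ for $\Sigma_{i,r}$ by that for $\Sigma_{i,r+1}$ provides the symmetric polynomials in each difference. The inverse of the product of the variables in a difference is obtained in the same way.

We can therefore subtract elements $g$ from $f$ so as to kill $\phi_C(f)$, without changing any other $\phi_{C'}(f)$ with $\|C'\| \geq \|C\|$. Repeating this, we eventually kill the specialization at strings of length $1$, which is $f$ itself.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
By \eqref{eqn:dc}, the $D_C$ are units of $R_\pi$. So the numbers \eqref{eqn:test} are integral if $f$ is. For the converse, rescale $f$ so that it is integral and nonzero modulo $\pi$. It suffices to show that one of the numbers \eqref{eqn:test} is then a unit.

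Choose a $1$--configuration $C = (C_1,\dots,C_p)$ with $\phi_C(f) \not\equiv 0$ modulo $\pi$ and $\|C\|$ maximal. By Lemma \ref{lem:zeros}, we have $\phi_C(f) \equiv \Pi_C \cdot g$ for some $g \neq 0$.

Since $f \in \CB_\bs$, its degree in the variables of $C_a$ is at most $\bs \cdot C_a + \nu(C_a)$, plus the number of adjacent pairs joining $C_a$ to the other strings. The latter number is the degree of $\Pi_C$ in $y_a$. Hence:
$$
\deg_{y_a} g \leq \bs \cdot C_a + \nu(C_a)
$$
The sum of these bounds is the total degree of $g$. So $g$ is a single monomial which attains all of them, and in particular $\bs \cdot C_a \in \BZ$ for all $a$.

Up to a unit, the number \eqref{eqn:test} is the coefficient of this monomial in the expansion of $\phi_C(f)/\prod_{a<a'} \zeta(C_a,C_{a'})$ for $|y_1| \gg \dots \gg |y_p|$. Modulo $\pi$, this expansion is $g$ times a power series in the $y_{a+1}/y_a$ with nonzero constant term. So the coefficient is a unit.
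\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
For $c=2$ all the $D_C$ are nonzero in $\BK$, so $\CA_\BK = \CD^2_\BK$. By Proposition \ref{prop:gen}, this algebra is generated by specializations of elements of $\CA_R$. Hence the last arrow of \eqref{eqn:three} is bijective. The same holds for $\BK^\dagger$, which denotes $\BK$ with its $R$--algebra structure twisted by $\dagger$.

We prove that the first arrow is injective by induction on the length, the case of length $1$ being clear. Fix a degree $\gamma$. Let $J \subset U^+_\BK$ be the span of the words of degree $\gamma$ that have an initial subword of slope $>\mu(\gamma)$. In smaller lengths we identify $U^+_\BK$ with $\oA_R \otimes \BK$.

By Lemma \ref{lem:straight}, applied with $V_\mu = L_\mu \otimes \BK$, the space $J$ lies in the span of the ordered monomials involving at least two slopes. These are linearly independent in $\oA_R \otimes \BK$. So it suffices to show that the kernel lies in $J$. Equivalently, we must show that every linear functional $\xi$ on the degree $\gamma$ part of $U^+_\BK$ which kills $J$ factors through $\oA_R \otimes \BK$.

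For each ordering $i_1,\dots,i_k$ of the colors, put:
$$
\Phi = \xi \big( e_{i_1}(z_1^{-1}) \dots e_{i_k}(z_k^{-1}) \big)
$$
Since $\xi$ kills $J$, this is a homogeneous Laurent series in the range $|z_1| \gg \dots \gg |z_k|$. Multiply $\Phi$ by the numerators of $\zeta^\dagger(z_a,z_b)$ for all $a<b$. By \eqref{eqn:flip} and \eqref{eqn:quad}, the result is unchanged when two neighboring currents of different colors are exchanged, and it is alternating in neighboring currents of the same color.

Any variable can be moved to the first position, so all exponents in the result are bounded above. Being homogeneous, the result is a Laurent polynomial. Dividing by the Vandermonde determinants, we obtain a color-symmetric $f$ such that $\Phi = f/\prod_{a<b} \zeta^\dagger(z_a,z_b)$ for all orderings. In other words, $\xi(w) = \langle f,w \rangle$ for every word $w$, where \eqref{eqn:pair} is computed over $\BK^\dagger$.

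We claim that $f$ satisfies the wheel conditions over $\BK^\dagger$. Let $j = i \pm 1$, and consider the following coefficient of \eqref{eqn:serre}:
$$
\sigma_d = e_{j,d}e_{i,0}^2 - (q+q^{-1})e_{i,0}e_{j,d}e_{i,0} + e_{i,0}^2e_{j,d}
$$
Work first over $R$, in degree $(2\vs^i+\vs^j,d)$, and let $y$ be the variable of color $j$. The polynomial $y^{d+2}$ pairs to a unit with the first word of $\sigma_d$, and to zero with the other two. There is a single wheel condition in this degree. Any $f'$ of this degree differs from an element of $\CA_R$ by $y^{d+2}$ times a unit multiple of the value of $f'$ on the wheel. Since $\Upsilon(\sigma_d)=0$, the module $\CA_R$ is orthogonal to $\sigma_d$. So $\langle f',\sigma_d \rangle$ is a unit times the value of $f'$ on the wheel. This identity persists over $\BK^\dagger$.

Now $\xi(\sigma_dw)=0$ for all $d$ and all words $w$. Thus the first tensor factor of $\Delta f$ in degree vector $2\vs^i+\vs^j$ vanishes on the wheel. Hence so does $f$, which proves the claim.

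By the first paragraph, $f$ is a linear combination of specializations of elements $f' \in \CA_R$. For these we have $\langle f',w \rangle^\dagger = \langle \Upsilon w,f' \rangle$, and the right-hand side is an $R$--linear functional on $\oA_R$. So $\xi$ factors through $\oA_R \otimes \BK$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:molien}]
We regard $q$ and $u$ as generic complex numbers with $|q_1|,|q_3|>1$. Let $f = G^2F$. The factor $G^2$ cancels the poles of \eqref{eqn:pair} between variables of equal colors. So the expansion in \eqref{eqn:pair} converges on the torus $|z_a|=1$, and $\langle f,w \rangle$ is an integral over this torus.

Write $\check g(z) = g^\dagger(z^{-1})$, and let $\varepsilon$ be the product of $(-uz_az_b)^{-1}$ over all adjacent pairs. Symmetrizing the integrand and using \eqref{eqn:flip}, we obtain:
$$
\langle f,g \rangle = \frac 1{\prod_i k_i!} \int_{|z_a|=1} \frac{f \cdot \check g}{\varepsilon \prod_{a \neq b} \zeta(z_a,z_b)} \prod_a \frac{dz_a}{2\pi iz_a}
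$$
This holds for $g = \Upsilon w$, and hence for all $g \in \CA_\BF$ by Theorem \ref{thm:generic}.

Up to a unit, $\prod_{a \neq b} \zeta(z_a,z_b)$ equals $G^1G^2G^3$ divided by the product of $z_a-z_b$ over ordered pairs of distinct variables of equal colors. Moreover, $\check G^1$ is $G^3$ times a monomial. So for $g = G^1F'$, the integrand has the form:
$$
F'' \cdot \frac{\prod_i \prod_{a \neq b} (1-z_{ia}/z_{ib})}{\prod_i \prod_{a,b} (1-q_1^{-1}z_{i+1,b}/z_{ia})}
$$
where $F'' \in \Lambda_\bk$ has coefficients in $R$.

By linearity, we may assume that $F''$ is the character of a representation $V$ of $GL_\bk = \prod_i GL_{k_i}(\mathbb{C})$. Let $N = \bigoplus_i \operatorname{Hom}(\mathbb{C}^{k_i},\mathbb{C}^{k_{i+1}})$. By the Weyl integration formula, the integral is the Hilbert series of $(V \otimes \operatorname{Sym} N)^{GL_\bk}$, in the variable $q_1^{-1}$.

This is a finitely generated module over the finitely generated ring $(\operatorname{Sym} N)^{GL_\bk}$. That ring lives in degrees divisible by $n$, because multiplication of $N$ by an $n$--th root of unity is realized by an element of $GL_\bk$. By the Hilbert--Serre theorem, the series is an integer polynomial in $q_1^{-1}$ divided by a product of factors $1-t_1^{-s}$.
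\end{proof}

\end{document}
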